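\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sG}{\mathsf G}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\Alg}{\mathsf{Alg}}
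\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator*{\colim}{colim}

\title{Recovering Lie $n$-groupoids from Lie $n$-algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nous d\'emontrons que l'$\infty$-cat\'egorie de tous les $n$-champs diff\'erentiables est une localisation de la cat\'egorie des $n$-alg\'ebro\"{\i}des de Lie int\'egrables, sans aucune hypoth\`ese de connexit\'e sur les champs.\\
\\
For every finite $n\ge1$, we prove that the $\infty$-category of all differentiable $n$-stacks is the localization of the category of integrable Lie $n$-algebroids at an explicit class of weak equivalences. The equivalence is Sullivan's integration. Its inverse is \v Severa's differentiation, applied to a suitable presentation. No connectivity hypothesis on the stacks is needed, because every Lie $n$-groupoid turns out to be Morita equivalent to a finite-dimensional one that is as highly connected as we please.
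\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A differentiable $n$-stack is a Lie $n$-groupoid considered up to Morita equivalence. A Lie $n$-algebroid is a much simpler object, namely an NQ manifold with coordinates of degree at most $n$. Two constructions pass between them. \v Severa \cite{Se06} differentiates a Lie $n$-groupoid $X$ by mapping into it a ``fat point'' $D_\bullet$, the pair groupoid of an odd line. Li, Ryvkin, Wessel and Zhu \cite{LRWZ} proved that the result is a Lie $n$-algebroid $\cT X$. In the other direction, following Sullivan \cite{Su} and \v Severa \cite{Se05}, one integrates a Lie $n$-algebroid $A$ by mapping simplices $T[1]\Delta^k$ into it, which gives a stack $\int A$. The basic question of higher Lie theory is to what extent the arrows
\[
\xymatrix@C=7pc{
\fbox{Lie $n$-groupoids}\ar@<.6ex>[r]^{\text{differentiation}}&
\fbox{Lie $n$-algebroids}\ar@<.6ex>[l]^{\text{integration}}}
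\]
are {\bf inverse} to each other.

Two familiar facts suggest that much of the left-hand side must be lost. First, differentiation forgets topology: it does not distinguish $\R$ from $U(1)$, and it kills discrete groups. Second, it does not respect Morita equivalence: the pair groupoid of a manifold $M$ is equivalent to a point, while its algebroid $TM$ remembers $M$. We show that these two defects cancel. By changing the presentation of a stack, one can store all of its global information in a finite-dimensional Lie $n$-algebroid.

Let us recall what is known. For $n=1$, Lie's first and second theorems identify integrable Lie algebroids with source-simply connected Lie groupoids \cite{MX,MM}. The integrable algebroids were determined by Crainic and Fernandes \cite{CF}, and Zhu \cite{Zh} extended the second theorem to stacky groupoids. Ginzburg \cite{Gi} introduced a weak Morita equivalence of Lie algebroids. Villatoro \cite{Vi} characterized the algebroid morphisms that integrate to Morita morphisms, and Lackman \cite{La} proposed a Morita theory in which an algebroid is equivalent to its canonical integration.

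For higher $n$, integration was developed by Getzler \cite{Ge}, Henriques \cite{He}, \v Severa--\v Sira\v n \cite{SS} and Rogers--Zhu \cite{RZ}. Rogers and Wolfson \cite{RW} proved Lie's third theorem over a point and announced a second theorem in that setting. Differentiation was extended to all simplicial manifolds by Dorsch \cite{Do} and by Cabrera--del Hoyo \cite{CdH}, and the latter prove a van Est theorem for highly connected higher groupoids. The closest result to ours is in Nuiten's thesis \cite{Nu18}. It gives a version of Lie's second theorem for derived stacks that come with a highly connected atlas, in terms of dg Lie algebroids up to quasi-isomorphism. These versions of the second theorem and of van Est's theorem all assume connectivity of a given presentation.

In this article we establish the correspondence for all stacks, with all their morphisms and higher homotopies. Call a Lie $n$-algebroid {\bf integrable} if it is isomorphic to $\cT X$ for a Lie $n$-groupoid $X$. Call a morphism $A\to B$ a {\bf weak equivalence} if it is a quasi-isomorphism on all tangent complexes and the map of simplicial sets $\hom(T[1]\Delta^\bullet,A)\to\hom(T[1]\Delta^\bullet,B)$ is an equivalence on $n$-th Postnikov truncations $\tau_n$. Call $X$ {\bf $N$-connected} if the map from $X_0$ to the stack of $X$ has $N$-connected fibres. For $n=1$ these are the source fibres.

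\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $1\le n<\infty$. The functor $A\mapsto\tau_n\int A$ induces an equivalence of $\infty$-categories
\[
\{\text{integrable Lie $n$-algebroids}\}[\text{weak equivalences}^{-1}]\ \simeq\ \{\text{differentiable $n$-stacks}\}.
\]
Its inverse sends the stack of a Lie $n$-groupoid $X$ to $\cT Y$, where $Y$ is any $n$-connected Lie $n$-groupoid Morita equivalent to $X$.
\end{thm}

The existence of $Y$ is part of the statement, and more is true.

\begin{thm}[Corollary \ref{cor:connected}]\label{thm:intro2}
For every Lie $n$-groupoid $X$ and every $N<\infty$, there is a Morita morphism from $X$ to a finite-dimensional $N$-connected Lie $n$-groupoid, all of whose horn projections have $N$-connected fibres.
\end{thm}

On the level of objects, the correspondence can be stated without $\infty$-categories. A {\bf Morita fibration} of Lie $n$-algebroids is a morphism that is a surjective quasi-isomorphism on all tangent complexes and whose base map has $n$-connected fibres.

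\begin{cor}[Corollary \ref{cor:classes}]
Morita equivalence classes of Lie $n$-groupoids are in bijection with classes of integrable Lie $n$-algebroids, where $A$ and $B$ are identified if there are Morita fibrations $A\leftarrow E\to B$.
\end{cor}

To our knowledge these statements are new even for $n=1$. In that case they say that every Lie groupoid is Morita equivalent to a source-simply connected one, and that the $2$-category of differentiable stacks is a localization of the ordinary category of integrable Lie algebroids. We do not address which Lie $n$-algebroids are integrable.

The proof has a global half and an infinitesimal half. The global half produces highly connected atlases by a smooth, finite-dimensional version of Milnor's join construction \cite{Mi}. Related objects are the acyclic resolutions of group actions in \cite{BL} and the classifying spaces of topological stacks in \cite{No}. We turn atlases into groupoids by Pridham's resolution procedure \cite{Pr13}, and show that the choices involved form a contractible category.

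The infinitesimal half consists of Lie's first and second theorems for the functor $\cT$. Our second theorem is the counterpart of Nuiten's for strict morphisms of NQ manifolds. Its proof uses the simplicial algebroid $\cT(X^{\Delta[\bullet]})$, whose algebraic analogue is due to Pridham \cite{Pr17}, and a Poincar\'e lemma modelled on the homotopy lemma of \cite{SS}. The key observation is that the fat point is simplicially contractible, so that $\cT(X^{\Delta[\bullet]})$ and $X$ present the same stack on graded manifolds.

\section{Differentiable stacks and Lie $n$-algebroids}

Throughout, $n\ge1$ is a fixed integer. A {\bf manifold} is smooth, Hausdorff and second countable, and its components may have different but bounded dimensions. If we drop only the Hausdorff condition, we speak of an {\bf nH-manifold}. A space is $N$-connected if its truncation $\tau_N$ is contractible; in particular it is nonempty. We use $\infty$-categories as in \cite{HTT}, so limits and colimits of spaces and stacks are homotopy limits and colimits.

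\subsection{Lie $n$-groupoids and the tangent functor}

For a simplicial object $X$ and a finite simplicial set $S$, we write $X(S)$ for the limit of $X$ over the simplices of $S$.

\begin{definition}
A {\bf Lie $n$-groupoid} is a simplicial nH-manifold $X$, with $X_k$ Hausdorff for $k<n$, whose horn projections $p^k_j:X_k\to X(\Lambda[k,j])$ are surjective submersions for $k\ge1$ and diffeomorphisms for $k>n$.
\end{definition}

For $n=1$ this is the usual convention, which is needed for Lie's first theorem. We also use the simplicial nH-manifolds $X^{\Delta[k]}$ given by $l\mapsto X(\Delta[k]\times\Delta[l])$. They satisfy the same horn conditions, because $\Delta[k]\times\Delta[l]$ is obtained from $\Delta[k]\times\Lambda[l,j]$ by filling finitely many horns of dimension at least $l$.

An {\bf NQ manifold} $A$ is an N-manifold, with coordinates in finitely many degrees, together with a vector field $Q$ of degree $1$ such that $Q^2=0$. Its body may be an nH-manifold. It is a {\bf Lie $n$-algebroid} if the body is a manifold and the coordinates have degree at most $n$. We write $\hom_Q$ for morphisms preserving $Q$.

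Let $\mathfrak m_a$ be the maximal ideal at a point $a$ of the body. The dual of $(\mathfrak m_a/\mathfrak m_a^2,Q)$ is the {\bf tangent complex} $T_aA$, a chain complex in non-negative degrees. A morphism is {\bf \'etale} if it induces quasi-isomorphisms of tangent complexes at all points.

Let $D=\R[-1]$, with coordinate $\epsilon$ of degree $-1$. It is a group under addition. Let $D_\bullet$ be the nerve of its pair groupoid, so that $D_l=D^{l+1}$. The formula
\begin{equation}\label{eq:contraction}
D_\bullet\times\Delta[1]\to D_\bullet,\qquad \big((\epsilon_0,\dots,\epsilon_l),\ \alpha:[l]\to[1]\big)\mapsto(\alpha(0)\epsilon_0,\dots,\alpha(l)\epsilon_l)
\end{equation}
shows that $D_\bullet\to\pt$ is a simplicial homotopy equivalence. Let $\sG$ be the category of graded manifolds of the form $L\times D^l$, where $L$ is an N-manifold whose body is a manifold.

\begin{thm}[{\cite[Theorem 3.3 and Corollary 3.5]{LRWZ}}]\label{thm:LRWZ}
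For a Lie $n$-groupoid $X$, the presheaf $T\mapsto\hom(T\times D_\bullet,X)$ on $\sG$ is represented by an N-manifold $\cT X$ with body $X_0$. The translation action of $D$ on $D_\bullet$ makes $\cT X$ a Lie $n$-algebroid.
\end{thm}

\begin{remark}\label{rm:complements}
We need two complements.
\begin{enumerate}
\item In \cite[\S\S3.1--3.2]{LRWZ} the presheaf is written as the limit of a tower $H^k$. A point of $H^k$ over a point of $H^{k-1}$ is a map $T\times D^k\to X_k$ with prescribed image under $p^k_0$ and with prescribed, compatible restrictions to $k$ degenerate loci. In the coordinates $\delta_i=\epsilon_i-\epsilon_{i-1}$, where $\epsilon_0=0$, these loci are $\{\delta_i=0\}$. In a chart in which $p^k_0$ is a projection with fibre $\R^a$, the only freedom is the coefficient of $\delta_1\cdots\delta_k$. So locally $H^k\cong H^{k-1}\times\R^a[k]$. This holds for every $T\in\sG$ and uses only charts. Hence the theorem needs no Hausdorff condition, and it applies to $X^{\Delta[k]}$.
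\item For $x\in X_0$, let $T_xX$ be the simplicial vector space of tangent spaces at the degeneracies of $x$. Then $T_x\cT X$ is naturally the normalized complex of $T_xX$. Indeed, by the defining property of $\cT X$, its part of degree $j$ is the space of simplicial linear maps $(\wedge^j\R^{[\bullet]})^*\to T_xX$. Under the Dold--Kan correspondence, $(\wedge^j\R^{[\bullet]})^*$ is $\R$ for $j=0$, and is the acyclic complex $\R\to\R$ in degrees $j,j-1$ for $j\ge1$. So it corepresents normalized $j$-chains. The vector field $\sum\partial/\partial\epsilon_i$ induces the boundary map, up to sign.
\end{enumerate}
\end{remark}

The vector field $Q$ on an NQ manifold $A$ is the same as an action of $D$. Let $KA=A\times_DD_\bullet$ be the nerve of the action groupoid, so that $K_lA\cong A\times D^l$. An equivariant map $A\to\cT X$ is a $D$-balanced simplicial map $A\times D_\bullet\to X$. Therefore
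\begin{equation}\label{eq:adjunction}
\hom_Q(A,\cT X)=\hom(KA,X).
\end{equation}

\subsection{Stacks on graded manifolds}

A {\bf stack} is a sheaf of spaces on $\sG$ for open covers of the bodies. Since bodies have finite covering dimension, equivalences of stacks are detected on stalks \cite[\S7.2]{HTT}. We write $|X|$ for the colimit of a simplicial stack $X$, and we put
\[
[A/D]=|KA|.
\]
If $X$ is a Lie $n$-groupoid, the stalks of $|X|$ are the Kan complexes of germs of maps to $X$, so $|X|$ is $n$-truncated. The counit of \eqref{eq:adjunction} gives a natural map
\[
\kappa_X:[\cT X/D]\to|X|.
\]
A morphism $f$ of Lie $n$-groupoids is a {\bf Morita morphism} if $|f|$ is an equivalence.

Restriction from $\sG$ to manifolds preserves colimits and has a left adjoint. The unit is an equivalence on manifolds, hence on all sheaves, so the left adjoint is fully faithful. Its image contains every colimit of manifolds. Thus the stacks $|X|$ have the same mapping spaces as in the usual theory over manifolds, and we identify them with their restrictions.

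We call manifolds {\bf $(-1)$-geometric} and nH-manifolds {\bf $0$-geometric}. An atlas of either is a surjective submersion from a manifold. For $m\ge1$, a stack $\cX$ is {\bf $m$-geometric} if it has an {\bf atlas}: an effective epimorphism $U\to\cX$ from a manifold, such that $U\times_\cX U$ is $(m-1)$-geometric and projects to $U$ by submersions. A map of geometric stacks is a {\bf submersion} if it is covered by a submersion between atlases. The $n$-geometric stacks are the {\bf differentiable $n$-stacks}, and they form the $\infty$-category $\St_n$.

Put $\Theta=\R[1]\times D$. Its functions of degree $0$ are the dual numbers, so a $\Theta$-point of a manifold is a tangent vector. A map $\cX\to\cY$ {\bf lifts tangent vectors} if
\[
\cX(\Theta)\to\cY(\Theta)\times_{\cY(\pt)}\cX(\pt)
\]
is surjective on $\pi_0$. It is {\bf formally \'etale} if this map is an equivalence. We use the following standard facts.
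\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Submersions are stable under composition and under base change along maps of geometric stacks. For $m\ge-1$, a fibre product of two $m$-geometric stacks over an $(m+1)$-geometric stack is $m$-geometric if one leg is a submersion.
\item\label{G2} Let $m\ge1$, let $V\to\cY$ be an atlas of an $m$-geometric stack, and let $\cX\to\cY$ be a map of stacks. If $\cX\times_\cY V$ is $m$-geometric, then so is $\cX$.
\item\label{G3} A map of geometric stacks is a submersion if and only if it lifts tangent vectors. A submersion that is surjective on points is an effective epimorphism.
\item\label{G4} For a Lie $n$-groupoid $X$, the stack $|X|$ is $n$-geometric with atlas $X_0$.
\end{enumerate}
See \cite[\S1.3.3]{TV}, \cite[\S2.3]{PY} and \cite{Pr13}. The inductions proving these facts need fibre products only along submersions, and only countable covers, so they apply with our conventions. The converse of \ref{G4} is part of Section \ref{sec:presentations}.

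The simplicial vector space $T_xX$ is the fibre of the Kan fibration $X(\Theta)\to X(\pt)$. By Remark \ref{rm:complements}, $T_x\cT X$ therefore computes the fibre of $|X|(\Theta)\to|X|(\pt)$ over $x$. In particular, for a morphism $f$ of Lie $n$-groupoids,
\begin{equation}\label{eq:etale}
|f|\text{ is formally \'etale}\quad\Longleftrightarrow\quad\cT f\text{ is \'etale}.
\end{equation}

\subsection{Morita morphisms of Lie $n$-algebroids}

\begin{definition}
A morphism of NQ manifolds is a {\bf Morita fibration} if it is \'etale, it is surjective on all tangent complexes, and the map of bodies has $n$-connected fibres. A {\bf Morita morphism} of Lie $n$-algebroids is a composite $A\to E\to B$ of morphisms of Lie $n$-algebroids, where $A\to E$ is a section of a Morita fibration and $E\to B$ is a Morita fibration.
\end{definition}

Morita fibrations are submersions of graded manifolds. Their base changes exist and are again Morita fibrations.

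\begin{lemma}\label{lem:normal}
Near every point of $B$, a Morita fibration $p:B\to A$ is isomorphic to a projection $A\times T[1]V\to A$, where $V$ is a finite product of graded lines $\R[j]$ with $j\ge0$.
\end{lemma}

\begin{proof}
The kernel of $T_bp$ is acyclic. So there are homogeneous functions $y^\alpha$ vanishing at $b$ such that the differentials of the $y^\alpha$ and the $Qy^\alpha$ form a basis of the dual of this kernel. Then $(p,y,Qy):B\to A\times T[1]V$ preserves $Q$, and it is a local isomorphism by the inverse function theorem.
\end{proof}

\subsection{Shapes of submersions}

Let $\Shv(M)$ be the $\infty$-category of sheaves of spaces on a manifold $M$. A sheaf $F$ defines a stack $F^\et$ over $M$. Its sections over $T\to M$ are the global sections of the inverse image of $F$ on the body of $T$. The functor $F\mapsto F^\et$ preserves colimits and finite limits, commutes with base change, and sends a sheaf of sets to its \'etale space. It is fully faithful, since every sheaf is a colimit of open subsets.

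\begin{lemma}\label{lem:shape}
Let $\cP\to M$ be a submersion from a geometric stack to a manifold.
\begin{enumerate}
\item There is a sheaf $\sh(\cP/M)$ with $\Map_{/M}(\cP,F^\et)\simeq\Map(\sh(\cP/M),F)$ for all $F\in\Shv(M)$. It commutes with base change along maps of manifolds.
\item For every $m\ge0$, the stack $(\tau_m\sh(\cP/M))^\et$ is $m$-geometric.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\cK_M$ be the closure under countable colimits of the stacks $U\times\R^d$ over $M$, where $U\subset M$ is open. If $\cP$ is a manifold, it has a countable basis of open subsets of this form, and it is their colimit, as one checks on stalks. In general $\cP$ is the colimit of the \v Cech nerve of an atlas, whose terms have lower geometric level. By induction, $\cP\in\cK_M$.

For $U\times\R^d$ the assertion holds with $\sh=U$, by homotopy invariance of sheaf cohomology: $\Gamma(U\times\R^d,\pr^{-1}F)\simeq F(U)$ \cite[\S A.2]{HA}. Both existence and compatibility with base change pass to colimits.

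(2) Call a sheaf countable if it is an $\omega_1$-compact object of $\Shv(M)$. Regard sheaves as presheaves on a countable basis closed under finite intersections. The sheaf conditions are then countable limits, so they commute with $\omega_1$-filtered colimits. It follows that sheafification takes presheaves with countable values (countable $\pi_0$ and homotopy groups) to countable sheaves. In particular open subsets are countable, and so is their countable colimit $\sh(\cP/M)$.

Conversely, a cospan of countable sheaves is an $\omega_1$-filtered colimit of sheafifications of cospans of such presheaves, hence a retract of one of them. So countable sheaves are closed under fibre products and truncations. Moreover, a countable sheaf $E$ receives an effective epimorphism from a countable coproduct $U$ of open subsets.

Now let $E$ be countable and $m$-truncated. If $m=0$, its \'etale space is covered by $U$, so it is an nH-manifold. If $m\ge1$, then $U\times_EU$ is countable and $(m-1)$-truncated. By induction $U^\et$ is an atlas of $E^\et$, and $E^\et$ is $m$-geometric.
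\end{proof}

The space $\sh\cP=\sh(\cP/\pt)$ is the {\bf shape} of $\cP$. By base change, the stalks of $\sh(\cP/M)$ are the shapes of the fibres. On $\cK_\pt$, the functor $\sh$ preserves countable colimits and sends each $\R^d$ to a point. Hence it preserves finite products. By the Seifert--van Kampen theorem \cite[A.3.1]{HA}, the shape of an nH-manifold is its weak homotopy type.

\begin{definition}
A submersion of geometric stacks is {\bf $N$-connected} if its fibres over all points have $N$-connected shape. A Lie $n$-groupoid $X$ is {\bf $N$-connected} if the atlas $X_0\to|X|$ is.
\end{definition}

\begin{lemma}\label{lem:connected}
An $N$-connected submersion $\cQ\to\cP$ induces $\tau_N\sh\cQ\simeq\tau_N\sh\cP$. The $N$-connected submersions are stable under base change and composition.
\end{lemma}

\begin{proof}
Using \v Cech nerves of atlases and induction on the geometric level, we may assume that $\cP$ is a manifold. Then $\tau_N\sh(\cQ/\cP)$ is the terminal sheaf. For an $N$-truncated space $S$ with constant sheaf $S_\cP$, we get
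\[
\Map(\sh\cQ,S)\simeq\Map(\sh(\cQ/\cP),S_\cP)\simeq\Gamma(\cP,S_\cP)\simeq\Map(\sh\cP,S).
\]
Stability under base change is clear. For a composite, apply the first assertion to the induced maps between fibres.
\end{proof}

\section{Invertibility of the tangent functor}

Let $\Delta^k=\{t\in\R^{k+1}\mid\sum t_i=1\}$. We regard manifolds as NQ manifolds with $Q=0$.

\begin{definition}
The {\bf Sullivan integration} $\int A$ of an NQ manifold $A$ is the sheaf on manifolds associated with
\[
U\mapsto\big|\hom_Q(U\times T[1]\Delta^\bullet,A)\big|.
\]
We put $\Pi A=\tau_n\int A$. A morphism $A\to B$ is a {\bf weak equivalence} if it is \'etale and induces an equivalence of the spaces $(\Pi A)(\pt)\to(\Pi B)(\pt)$.
\end{definition}

Let $\Gpd_n$ be the category of Lie $n$-groupoids, and $\Gpd_n^c$ the full subcategory of $n$-connected ones. Let $\Alg_n$ be the category of integrable Lie $n$-algebroids. We write $[W^{-1}]$ for the $\infty$-categorical localization at Morita morphisms in the first two cases, and at weak equivalences in the third. This section proves the following theorem.

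\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For $A\in\Alg_n$, the sheaf $\Pi A$ is a differentiable $n$-stack. For $X\in\Gpd^c_n$, there is a natural equivalence $\Pi\cT X\simeq|X|$.
\item For a morphism $f$ in $\Alg_n$, the following are equivalent: $f$ is a weak equivalence; $f$ is a Morita morphism; $\Pi f$ is an equivalence.
\item All four functors in the commutative square
\[
\xymatrix@C=4pc{
\Gpd^c_n[W^{-1}]\ar[r]^{\cT}\ar[d]&\Alg_n[W^{-1}]\ar[d]^{\Pi}\\
\Gpd_n[W^{-1}]\ar[r]^{|-|}&\St_n}
\]
are equivalences of $\infty$-categories.
\end{enumerate}
\end{thm}

The bottom arrow is the familiar presentation of stacks by groupoids, compare \cite{Pr13}. The content lies in the other three.

We first construct highly connected atlases (Theorem \ref{thm:atlas}). From them we deduce that every map to a stack factors through a highly connected presentation, in a contractible category of ways (Proposition \ref{pro:colimit}). We then show that an integrable Lie $n$-algebroid has a universal map to a differentiable $n$-stack (Propositions \ref{pro:LieII} and \ref{pro:LieI}), and we identify its target with $\Pi A$ (Proposition \ref{pro:Sullivan}). The steps depend on each other as follows.
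\[
\xymatrix@R=1.3pc@C=1.5pc{
\fbox{\ref{thm:atlas}: connected atlases}\ar[d]&\fbox{\ref{pro:poincare}: Poincar\'e lemma}\ar[d]\\
\fbox{\ref{pro:colimit}: contractible choices}\ar[r]\ar[d]&\fbox{\ref{pro:LieII}, \ref{pro:LieI}: Lie II and Lie I}\ar[d]\\
\fbox{\ref{lem:localization}: localization}&\fbox{\ref{pro:Sullivan}, \ref{pro:weak}: the functor $\Pi$}\ar[l]}
\]

\subsection{Atlases with highly connected fibres}

The following lemma replaces a double mapping cylinder by a manifold.

\begin{lemma}\label{lem:glue}
Let $\pi_i:P\to V_i$, for $i=1,2$, be submersions between open subsets of Euclidean spaces. There are a manifold $W$, an open cover $W=W_1\cup W_2$ and a commutative diagram
\[
\xymatrix@R=1.3pc{
W_1\ar[d]&W_1\cap W_2\ar[l]\ar[r]\ar[d]&W_2\ar[d]\\
V_1&P\ar[l]_{\pi_1}\ar[r]^{\pi_2}&V_2}
\]
whose vertical maps are submersions with contractible fibres, with the following property. Let $T=T_1\cup T_2$ be an open cover of $T\in\sG$, and let $f_i:T_i\to V_i$ and $g:T_1\cap T_2\to P$ satisfy $\pi_ig=f_i$. Then there is a map $h:T\to W$, with $h^{-1}(W_i)\subset T_i$, whose restrictions lift $f_1$, $f_2$ and $g$.
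\end{lemma}

\begin{proof}
Let $P\subset\R^p$ and $V_i\subset\R^{v_i}$. The map
\[
P\times\R^{v_i}\to V_i\times\R^p,\qquad(x,w)\mapsto\big(\pi_i(x),\ x+(d_x\pi_i)^\top w\big)
\]
embeds $P\times0$ and has invertible differential along it. So it is an open embedding on a neighbourhood of $P\times0$. Shrink the fibres into this neighbourhood and multiply by a Euclidean factor. With $c=v_1+v_2$, we obtain open embeddings $e_i:P\times\R^c\to V_i\times\R^{a_i}$ over $V_i$. Define open subsets of $V_i\times\R^{a_i}\times\R$ by
\begin{align*}
W_1&=\big(V_1\times\R^{a_1}\times(-\infty,-1)\big)\cup\big(e_1(P\times\R^c)\times(-\infty,1)\big),\\
W_2&=\big(V_2\times\R^{a_2}\times(1,\infty)\big)\cup\big(e_2(P\times\R^c)\times(-1,\infty)\big),
\end{align*}
and glue them along $P\times\R^c\times(-1,1)$ to obtain $W$.

The last coordinate is a continuous function on $W$, and each of its level sets lies in $W_1$ or in $W_2$. So $W$ is Hausdorff. A fibre of $W_1\to V_1$ deformation retracts along the last coordinate onto $\R^{a_1}\times\{-2\}$, so it is contractible. The same holds for $W_2$.

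Given $T$, choose a smooth function $t$ on its body that equals $-3$ outside $T_2$ and $3$ outside $T_1$. Let $\chi$ be a smooth function on $\R$ that equals $1$ on $[-1,1]$ and has support in $(-2,2)$. Let $u_i$ be the $\R^{a_i}$-component of $e_1(g,0)$ or $e_2(g,0)$, for $i=1$ or $2$ respectively. Put
\[
h=(f_1,\chi(t)u_1,t)\ \text{ on }\{t<1\},\qquad h=(f_2,\chi(t)u_2,t)\ \text{ on }\{t>-1\}.
\]
These maps land in $W_1$ and $W_2$, and on the overlap both equal $(g,0,t)$.
\end{proof}

\begin{thm}\label{thm:atlas}
Let $\cZ$ be a geometric stack, $T\in\sG$ and $N<\infty$. Every map $f:T\to\cZ$ factors through an $N$-connected atlas of $\cZ$.
\end{thm}

\begin{proof}
We use induction on the geometric level $m$ of $\cZ$. For $m=-1$ take the identity. Let $m\ge0$. Any atlas may be replaced by a tubular neighbourhood of it in a Euclidean space. The projection has a section and contractible fibres, so this preserves both factorizations and connectivity. We do so without further mention.

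Let $V_1,V_2$ be atlases of $\cZ$, and suppose that $T=T_1\cup T_2$ and that $f|_{T_i}$ lifts to $V_i$. The stack $V_1\times_\cZ V_2$ is $(m-1)$-geometric by \ref{G1}. By induction, the map $T_1\cap T_2\to V_1\times_\cZ V_2$ factors through an $N$-connected atlas $P$. Apply Lemma \ref{lem:glue}. As a stack, $W$ is the pushout of $W_1$ and $W_2$ along their intersection, so we obtain a map
\[
W\to V_1\sqcup_PV_2\to\cZ.
\]
It is a surjective submersion on each $W_i$, hence an atlas. Its composite with $h$ is $f$, because $T$ is the corresponding pushout of the $h^{-1}(W_i)$.

The map $f$ lifts locally to a given atlas. The body of $T$ has finite covering dimension, so every open cover is refined by finitely many families of pairwise disjoint open sets. Thus $T$ is a finite union of open subsets on which $f$ lifts. After finitely many applications of the construction, $f$ lifts to an atlas on all of $T$.

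It remains to raise the connectivity. Suppose that $f$ lifts to a $j$-connected atlas $V$, with $-1\le j<N$. Apply the construction with $V_1=V_2=V$, $T_1=T$ and $T_2=\emptyset$. Denote fibres over a point $z$ of $\cZ$ by a subscript. By Lemma \ref{lem:connected},
\[
\tau_N\sh W_z\simeq\tau_N\big(\sh V_z\sqcup_{\sh P_z}\sh V_z\big)\simeq\tau_N\big(\sh V_z\sqcup_{\sh V_z\times\sh V_z}\sh V_z\big).
\]
The last pushout is the join of a $j$-connected space with a nonempty space, so it is $(j+1)$-connected. Thus $W$ is a $(j+1)$-connected atlas to which $f$ lifts. We reach $N$ in finitely many steps.
\end{proof}

\subsection{Connected presentations}\label{sec:presentations}

Fix $N\ge n$ for the rest of the section. Let $\cC$ be the class of finite composites of base changes of $N$-connected submersions. If a map in $\cC$ has geometric target, then its source is geometric and it is an $N$-connected submersion.

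\begin{definition}
A map $\cZ'\to\cZ$ of simplicial stacks is a {\bf connected hypercover} if the relative matching map
\[
\cZ'_k\to\cZ_k\times_{\cZ(\partial\Delta[k])}\cZ'(\partial\Delta[k])
\]
lies in $\cC$ for $k<n$ and is an equivalence for $k\ge n$. Regard $\cY\in\St_n$ as a constant simplicial stack. A {\bf connected presentation} of $\cY$ is a connected hypercover $Y\to\cY$ such that $Y_{n-1}$ is a manifold. These form a full subcategory $\Pres(\cY)$ of the simplicial stacks over $\cY$.
\end{definition}

Connected hypercovers are stable under composition and base change, since $\cC$ is.

\begin{lemma}\label{lem:pres}
A connected presentation $Y$ of $\cY$ is an $N$-connected Lie $n$-groupoid with $|Y|\simeq\cY$. All of its horn projections are $N$-connected.
\end{lemma}

\begin{proof}
The map $Y\to\cY$ is a hypercover, so $|Y|\simeq\cY$ \cite[\S6.5.3]{HTT}. For a finite simplicial set $S$, put $Y\langle S\rangle=Y(S)\times_{\cY(S)}\cY$. This equals $Y(S)$ if $S$ is contractible, and $\cY$ if $S$ is empty. Attaching a $k$-simplex to $S$ changes $Y\langle S\rangle$ by a base change of the matching map $\mu_k:Y_k\to Y\langle\partial\Delta[k]\rangle$. So all $Y\langle S\rangle$ are geometric. The horn projection $p^k_j$ is $\mu_k$ followed by a base change of $\mu_{k-1}$. Hence it is an $N$-connected submersion, and an equivalence for $k>n$.

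For $k<n$, the stack $Y_k$ is a retract of $Y_{n-1}$. The image of a smooth idempotent is a submanifold, so $Y_k$ is a manifold. For $k\le n$, the horn $\Lambda[k,0]$ is obtained from a point by filling horns of dimension less than $k$, so $Y(\Lambda[k,0])$ is a manifold. We have
\[
Y\langle\partial\Delta[k]\rangle=Y(\Lambda[k,0])\times_{Y\langle\partial\Delta[k-1]\rangle}Y_{k-1}.
\]
By \ref{G1} and induction, $Y\langle\partial\Delta[k]\rangle$ is $(n-k)$-geometric for $k\le n$. Thus $Y_n=Y\langle\partial\Delta[n]\rangle$ is an nH-manifold. So are the horn spaces $Y_k$ for $k>n$.
\end{proof}

Call a simplicial stack $T$ {\bf admissible} if $T_{n-1}\in\sG$. Examples are the empty stack, any Lie $n$-groupoid, and $KA$ for any Lie $n$-algebroid $A$.

\begin{lemma}\label{lem:factor}
Let $\cZ\to\cY$ be a connected hypercover of $\cY\in\St_n$, and let $T$ be admissible. Every map $T\to\cZ$ factors through a connected hypercover $Y\to\cZ$ with $Y\in\Pres(\cY)$.
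\end{lemma}

\begin{proof}
Put $r=n-1$. Evaluation in degree $r$ has a right adjoint $\rho$, given by $(\rho S)_k=S^{\hom([r],[k])}$. The stack $\cZ_r$ is $m$-geometric for some $m$. If $m=-1$, we are done. Otherwise Theorem \ref{thm:atlas} factors $T_r\to\cZ_r$ through an $N$-connected atlas $S$. By adjunction, $T\to\cZ$ lifts to
\[
\cZ'=\cZ\times_{\rho\cZ_r}\rho S.
\]
The $k$-th relative matching map of $\cZ'\to\cZ$ is a base change of a product of copies of $S\to\cZ_r$, one for each surjection $[r]\to[k]$. So $\cZ'\to\cZ$ is a connected hypercover.

The stack $\cZ'_r$ is obtained from $\cZ_r$ by successive base changes of $S\to\cZ_r$, one for each map $[r]\to[r]$. If we begin with the identity map, the first step gives the manifold $S$. By \ref{G1}, all later steps give $(m-1)$-geometric stacks. Hence $\cZ'_r$ is $(m-1)$-geometric, and we conclude by induction on $m$.
\end{proof}

Taking $T=X$ and $\cZ=\cY=|X|$ gives Theorem \ref{thm:intro2}.

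\begin{cor}\label{cor:connected}
Every Lie $n$-groupoid admits a Morita morphism to an $N$-connected Lie $n$-groupoid whose horn projections are all $N$-connected.\qed
\end{cor}

\begin{pro}\label{pro:colimit}
Let $\cY\in\St_n$ and let $T$ be admissible. For every map $T\to\cY$, the $\infty$-category of its factorizations through connected presentations is weakly contractible. Consequently
\[
\colim_{Y\in\Pres(\cY)}\hom(T,Y)\ \simeq\ \Map(|T|,\cY),
\]
and $\Pres(\cY)$ is weakly contractible.
\end{pro}

\begin{proof}
By Lemma \ref{lem:factor} there is a factorization $Y^0$. After subdivision, a map from a sphere to the classifying space of an $\infty$-category is given by a diagram indexed by a finite poset $I$. So it suffices to connect every diagram $(Y^i)_{i\in I}$ of factorizations to the constant diagram $Y^0$ by natural transformations.

We work with simplicial stacks under $T$ and over $\cY$. Put $G^i=Y^i\times_\cY Y^0$, which is a connected hypercover of $\cY$. We construct a map of diagrams $Z^i\to G^i$ by descending induction on $i$, such that $Z^i\in\Pres(\cY)$ and
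\[
Z^i\to L^i:=G^i\times_{\lim_{j>i}G^j}\lim_{j>i}Z^j
\]
is a connected hypercover. Suppose this is done for all $j>i$. Then $\lim_{j>i}Z^j\to\lim_{j>i}G^j$ is a finite composite of base changes of the maps $Z^j\to L^j$. So $L^i\to G^i\to\cY$ is a connected hypercover, and Lemma \ref{lem:factor} applied to $T\to L^i$ provides $Z^i$. We obtain natural transformations $Y^i\leftarrow Z^i\to Y^0$, as required.

The fibres of the map from the colimit to $\Map(|T|,\cY)$ are the classifying spaces just considered. The last assertion is the case $T=\emptyset$.
\end{proof}

\subsection{A Poincar\'e lemma}

Let $F$ be a contravariant functor from NQ manifolds to $n$-truncated spaces. Consider the following conditions, for all $A$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The presheaf $F_A:U\mapsto F(A|_U)$ on the body of $A$ is a sheaf.
\item\label{F2} The map $\pr^{-1}F_A\to F_{A\times T[1]\R}$ is an equivalence.
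\end{enumerate}

\begin{lemma}\label{lem:invariance}
If $F$ satisfies \ref{F1} and \ref{F2}, then it inverts every Morita fibration $p:B\to A$ whose target has Hausdorff body.
\end{lemma}

\begin{proof}
By \ref{F2} and homotopy invariance of sheaf cohomology, $F$ inverts all projections $A'\times T[1]\R\to A'$. Let $V$ be as in Lemma \ref{lem:normal}. Scalar multiplication gives a map $T[1]\R\times T[1]V\to T[1]V$, which is the identity at $1$ and constant at $0$. So $F$ also inverts all projections $A'\times T[1]V\to A'$.

By Lemma \ref{lem:normal}, the map $p^{-1}F_A\to F_B$ is therefore an equivalence on stalks. Let $P\to M$ be the map of bodies. Then
\[
F(B)\simeq\Gamma(P,p^{-1}F_A)\simeq\Map(\sh(P/M),F_A)\simeq F(A),
\]
because $F_A$ is $n$-truncated and $\tau_n\sh(P/M)$ is terminal.
\end{proof}

\begin{pro}\label{pro:poincare}
For $\cW\in\St_n$, the functor $F(A)=\Map([A/D],\cW)$ satisfies \ref{F1} and \ref{F2}.
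\end{pro}

\begin{proof}
We have $F(A)=\lim_l\cW(K_lA)$, which gives \ref{F1}. For \ref{F2}, write $\cW=|Y|$ with $Y$ a Lie $n$-groupoid. For a nonempty subset $\sigma\subset[k]$, let $\Delta[\sigma]$ be the corresponding face of $\Delta[k]$, and put $C^\sigma=\cT(Y^{\Delta[\sigma]})$.

\smallskip\noindent{\bf Step 1: the stalks of $F$.}
For a local $C^\infty$-ring $R$ with residue field $\R$, let $Y(R)$ be the simplicial set of $R$-points of $Y$. In a chart, an $R$-point is a tuple of elements of $R$. So $Y(-)$ preserves finite connected limits. Since the horn projections are surjective submersions, $Y(R)$ is a Kan complex and surjections of rings induce Kan fibrations.

In each degree, a cosimplicial abelian group is naturally the sum of its normalized part and its matching object. Hence $Y(R^\bullet)$ is Reedy fibrant for a cosimplicial ring $R^\bullet$ of the above kind, and surjections induce Reedy fibrations. By \cite[Chapters X, XI]{BK}, $\Tot Y(R^\bullet)$ computes the homotopy limit, and surjections induce Kan fibrations on $\Tot$.

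Take for $R^l$ the ring of germs at $a$ of functions of degree $0$ on $K_lA$. Cosimplicial limits of $n$-truncated spaces commute with filtered colimits, so the stalk of $F_A$ at $a$ is $\Tot Y(R^\bullet)$. The simplicial object $Y^{\Delta[k]}$ is $(n+1)$-coskeletal, so only finitely many levels matter. By \eqref{eq:adjunction}, the stalk is therefore the simplicial set
\[
S(A,a)_k=\{\text{germs at $a$ of NQ morphisms }A\to C^{[k]}\}.
\]

\smallskip\noindent{\bf Step 2: lifting maps of graded manifolds.}
Now let $R$ be the graded algebra of germs at a point of an N-manifold $L$, and let $I\subset R^{>0}$ be a homogeneous ideal. Put
\[
\Sigma(R)=\Tot Y\big((R\otimes C(D_\bullet))^0\big),
\]
where $C(D_l)$ is the function algebra of $D_l$, and define $\Sigma(R/I)$ likewise. The $k$-simplices of $\Sigma(R)$ are the germs of maps of graded manifolds $L\to C^{[k]}$. By Step 1, the map $\Sigma(R)\to\Sigma(R/I)$ is a Kan fibration. By \eqref{eq:contraction}, the inclusions of $Y(R^0)$ into both sides are homotopy equivalences. So this map is a trivial Kan fibration.

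\smallskip\noindent{\bf Step 3: compatible vector fields.}
Let $B=A\times T[1]\R$, with coordinates $t$ and $\theta=Qt$ on the second factor. Let $\iota:A\to B$ be the inclusion at $t=\theta=0$, and $b=\iota(a)$. By translation invariance, it suffices to prove that $\pr^*:S(A,a)\to S(B,b)$ is an equivalence. We show that its left inverse $\iota^*$ is a trivial Kan fibration.

So suppose we are given germs of NQ morphisms $g:A\to C^{[k]}$, and $f_\sigma:B\to C^\sigma$ for $\sigma\ne[k]$. We assume that the $f_\sigma$ are compatible with restriction to faces and that $f_\sigma\iota=g|_\sigma$. Let $E_\sigma$ be the germ of $B\times C^\sigma$ at $(b,g(a)|_\sigma)$, with function algebra $\cO_\sigma$. For $\sigma\neq[k]$, let $\gamma_\sigma:B\to E_\sigma$ be the graph of $f_\sigma$. We claim that there are vector fields $\xi_\sigma$ of degree $-1$ on $E_\sigma$, for all $\sigma$, such that:
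\begin{enumerate}[label=(\alph*)]
\item $\xi_\sigma$ projects to $\partial_\theta$ on $B$;
\item $\xi_\sigma$ projects to $\xi_{\sigma'}$ for $\sigma'\subset\sigma$;
\item $\gamma_\sigma^*\xi_\sigma=\partial_\theta\gamma_\sigma^*$ for $\sigma\ne[k]$.
\end{enumerate}

We use induction on $|\sigma|$. Let $\eta$ be the coordinate on $\R[1]$ and put $R=\cO_\sigma[\eta]$. Through $h\mapsto h+\eta\,\xi_\sigma h$, a vector field satisfying (a) is the same as a map $E_\sigma\times\R[1]\to C^\sigma$ that restricts to the projection at $\eta=0$. This is a simplex of $\Sigma(R)$, and (b) prescribes its boundary.

For $\sigma\ne[k]$, let $I=\eta\ker\gamma_\sigma^*$. Then $R/I=\cO_\sigma\times_{\cO_{B,b}}\cO_{B,b}[\eta]$. The condition at $\eta=0$ and condition (c) together prescribe the image of our simplex in $\Sigma(R/I)$. For $\sigma=[k]$ there is no condition (c), and we take $I=\eta\cO_\sigma$. The prescriptions agree on the boundary by the induction hypothesis. So Step 2 provides $\xi_\sigma$.

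\smallskip\noindent{\bf Step 4: the flow.}
Put $v_\sigma=[Q,\xi_\sigma]$. These vector fields have degree $0$ and commute with $Q$. They satisfy (a), (b) and (c) with $\partial_t=[Q,\partial_\theta]$ in place of $\partial_\theta$. Write $\xi$ and $v$ for the fields with $\sigma=[k]$. Let $\Phi_t$ be the local flow of $v$, and let $G=(\iota,g):A\to E_{[k]}$. Define a germ $f:B\to C^{[k]}$ by
\[
f^*h=G^*\Phi_t^*h+\theta\,G^*\Phi_t^*(\xi h).
\]
Then $f\iota=g$. The map $f$ preserves $Q$, because $v=Q\xi+\xi Q$ gives
\[
(Q_A+\theta\partial_t)f^*h=G^*\Phi_t^*(Qh)+\theta\,G^*\Phi_t^*(vh-Q\xi h)=f^*Qh.
\]
Finally, let $h$ be a function on $C^\sigma$ with $\sigma\ne[k]$. By (b), we may compute $f^*h$ on $E_\sigma$, where $G$ becomes $\gamma_\sigma\iota$. By (c), $\gamma_\sigma$ intertwines translation in $t$ with the flow of $v_\sigma$. Therefore
\[
f^*h=(f_\sigma^*h)|_{\theta=0}+\theta\,\partial_\theta f_\sigma^*h=f_\sigma^*h.
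\]
So $f$ solves the lifting problem.
\end{proof}

\subsection{Charts and Lie's second theorem}

Let $A$ be a Lie $n$-algebroid with body $M$, and let $\cY\in\St_n$. By Proposition \ref{pro:colimit} and \eqref{eq:adjunction},
\begin{equation}\label{eq:colimit}
\colim_{Y\in\Pres(\cY)}\hom_Q(A,\cT Y)\simeq\Map([A/D],\cY).
\end{equation}
In particular, every map $\varphi:[A/D]\to\cY$ has a lift $A\to\cT Y$, and any two lifts are connected by a zigzag of Morita morphisms of presentations. By \eqref{eq:etale}, if one lift is \'etale then all are.

\begin{definition}
The map $\varphi$ is a {\bf chart} if its lifts are \'etale and its restriction $M\to\cY$ is an $n$-connected submersion.
\end{definition}

For example, $\kappa_Y$ is a chart for every $Y\in\Pres(\cY)$.

\begin{lemma}\label{lem:span}
Let $\varphi:[A/D]\to\cY$ and $\psi:[B/D]\to\cY$ be charts. Then there are Morita fibrations of Lie $n$-algebroids $A\leftarrow E\to B$. If $\varphi$ is the pullback of $\psi$ along a morphism $f:A\to B$, then $f$ is a Morita morphism.
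\end{lemma}

\begin{proof}
Lemma \ref{lem:factor}, applied to $KA\sqcup KB$, gives lifts $\alpha:A\to\cT Y$ and $\beta:B\to\cT Y$ with the same $Y$. In the second situation we take $\alpha=\beta f$. By the same lemma, the diagonal factors as $Y\to Z\to Y\times_\cY Y$, where $Z\in\Pres(\cY)$ and the second map is a connected hypercover. The projections $q_1,q_2:\cT Z\to\cT Y$ are \'etale by \eqref{eq:etale}.

Horns and simplices are contractible, so the relative horn maps of $Z$ over $Y\times Y$ agree with those over $Y\times_\cY Y$. These lie in $\cC$, so they lift tangent vectors. Thus $Z\to Y\times Y$ induces Kan fibrations of tangent simplicial vector spaces. This means that $(q_1,q_2)$ is surjective on tangent complexes in positive degrees. Note also that a quasi-isomorphism of non-negatively graded chain complexes that is surjective in degree $1$ is surjective in degree $0$.

It follows that $q_1$ is a Morita fibration, and so is its base change
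\[
E_0=A\times_{\alpha,q_1}\cT Z\to A.
\]
The map $E_0\to\cT Y$ induced by $q_2$ is \'etale by two-out-of-three. It is surjective on tangent complexes in positive degrees, hence in all degrees. On bodies it is the composite
\[
M\times_{Y_0}Z_0\to M\times_\cY Y_0\to Y_0
\]
of two $n$-connected submersions. So it is a Morita fibration, and so is its base change $E=E_0\times_{q_2,\beta}B\to B$. By symmetry, $E\to A$ is a Morita fibration too. If $\alpha=\beta f$, the map $Y\to Z$ gives a section $A\to E$ whose projection to $B$ is $f$.
\end{proof}

\begin{pro}[Lie's second theorem]\label{pro:LieII}
If $\varphi:[A/D]\to\cY$ is a chart, then for every $\cW\in\St_n$ it induces an equivalence
\[
\Map(\cY,\cW)\simeq\Map([A/D],\cW).
\]
\end{pro}

\begin{proof}
Call a map a $\cW$-equivalence if $\Map(-,\cW)$ inverts it. A lift $A\to\cT Y$ of $\varphi$ is a Morita morphism by Lemma \ref{lem:span}. It therefore induces a $\cW$-equivalence, by Lemma \ref{lem:invariance} and Proposition \ref{pro:poincare}. So it suffices to treat $\kappa_Y$ for $Y\in\Pres(\cY)$.

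Put $C^k=\cT(Y^{\Delta[k]})$. Its body is $Y_k$, on which $D$ acts trivially. We have maps of simplicial stacks, with simplicial index $k$,
\[
[Y_k/D]\xrightarrow{\ c_k\ }[C^k/D]\xrightarrow{\ \kappa_k\ }|Y^{\Delta[k]}|,
\]
where $\kappa_0=\kappa_Y$. We make three observations.

First, $\colim c_k$ is an equivalence. Indeed, for $T\in\sG$, Theorem \ref{thm:LRWZ} identifies $k\mapsto C^k(T)$ with the simplicial mapping space from $T\times D_\bullet$ to $Y$. By \eqref{eq:contraction}, the inclusion of $Y(T)$ into it is a homotopy equivalence. So $|Y|\simeq|C^\bullet|$, and the quotient by $D$ commutes with colimits.

Second, $\colim\kappa_kc_k$ is a $\cW$-equivalence. The map $\kappa_kc_k$ is the composite
\[
[Y_k/D]\to Y_k\to|Y^{\Delta[k]}|.
\]
For a manifold $U$, the graded manifolds $U\times D^l$ and $U$ have the same functions of degree $0$. So $\cW(U\times D^l)\simeq\cW(U)$, and therefore
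\begin{equation}\label{eq:BD}
\Map([U/D],\cW)\simeq\cW(U).
\end{equation}
This statement is local, so it holds for $U=Y_k$, and the first map is a $\cW$-equivalence. The colimit of the second map is the inclusion of the row $l=0$ into the realization of the bisimplicial object $Y(\Delta[k]\times\Delta[l])$. It is an equivalence, since every $Y\to Y^{\Delta[l]}$ is a simplicial homotopy equivalence.

Third, the vertex map $C^k\to C^0$ is a Morita fibration. Its map of bodies $Y_k\to Y_0$ is a composite of base changes of horn projections, so it is $n$-connected by Lemma \ref{lem:pres}. Moreover $Y(\Theta)\to Y(\pt)$ is a Kan fibration and $\{0\}\subset\Delta[k]$ is anodyne. So $Y^{\Delta[k]}\to Y$ induces trivial Kan fibrations of tangent simplicial vector spaces, that is, surjective quasi-isomorphisms of tangent complexes.

By the first two observations, $\colim\kappa_k$ is a $\cW$-equivalence. By the third, all structure maps of $[C^\bullet/D]$ are $\cW$-equivalences. All structure maps of $|Y^{\Delta[\bullet]}|$ are equivalences. So in both cases the inclusion of the term $k=0$ into the colimit is a $\cW$-equivalence. Hence so is $\kappa_0$.
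\end{proof}

\subsection{Lie's first theorem}

\begin{pro}\label{pro:LieI}
Every integrable Lie $n$-algebroid has a chart. If $X$ is an $n$-connected Lie $n$-groupoid, then $\kappa_X$ is a chart.
\end{pro}

\begin{proof}
Let $A=\cT X$, $M=X_0$ and $\cX=|X|$. For each manifold $V$ over $\cX$, consider the factorization
\[
M\times_\cX V\to E_V^\et\to V,\qquad E_V=\tau_n\sh(M\times_\cX V/V).
\]
It is characterized by a universal property and commutes with base change in $V$. The stack $\cX$ is the colimit of the manifolds over it. By descent \cite[\S6.1.3]{HTT}, these factorizations come from a factorization $M\to\cX'\to\cX$. By Lemma \ref{lem:shape}(2) and \ref{G2}, we have $\cX'\in\St_n$.

For $T\in\sG$ over $\cX$, the lifts of $T$ to $\cX'$ are the same as the lifts of its body. Indeed, this is a local statement and it holds for the stacks $E_V^\et$. In particular, $\cX'\to\cX$ is formally \'etale, so $M\to\cX'$ is a submersion by \ref{G3}. Since every $K_lA$ has body $M$, it also follows that $M\to\cX'$ extends to a lift $\varphi:[A/D]\to\cX'$ of $\kappa_X$.

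Let $M_x$ be the fibre of $M\to\cX$ over a point $x$. The fibre of $\cX'\to\cX$ is the constant stack on $S=\tau_n\sh M_x$. So $M_x$ is the colimit, over $s\in S$, of the fibres $M_s$ of $M\to\cX'$. As $\sh$ preserves this colimit, $\sh M_s$ is the homotopy fibre of $\sh M_x\to\tau_n\sh M_x$. This space is $n$-connected, so $M\to\cX'$ is $n$-connected.

It remains to find an \'etale lift of $\varphi$. By Lemma \ref{lem:factor}, the map $X\to\cX$ factors through some $Y\in\Pres(\cX)$. Together with $\varphi$, this gives a map $KA\to Y\times_\cX\cX'$, which factors through some $Y'\in\Pres(\cX')$. Consider
\[
A\to\cT Y'\to\cT Y.
\]
The composite and the second map are \'etale by \eqref{eq:etale}. Hence so is the first, and $\varphi$ is a chart.

If $X$ is $n$-connected, then every $E_V$ is terminal, so $\cX'=\cX$ and $\varphi=\kappa_X$.
\end{proof}

\subsection{Comparison with Sullivan's integration}

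\begin{lemma}\label{lem:Pi}
The functor $\Pi$ inverts Morita morphisms.
\end{lemma}

\begin{proof}
Let $\cW$ be any $n$-truncated sheaf on manifolds. By Lemma \ref{lem:invariance}, it suffices to check \ref{F1} and \ref{F2} for $F(A)=\Map(\int A,\cW)$.

The functor $\int$ preserves products. The sheaf $\int T[1]\R$ is terminal, because the simplicial vector space $C^\infty(U\times\Delta^\bullet)$ is acyclic. So $F(A'\times T[1]J)\simeq F(A')$ for all $A'$ and all open intervals $J$. This gives \ref{F2}.

For \ref{F1}, let $\mathfrak U$ be a covering sieve of open subsets of the body of $A$. We show that $\colim_{V\in\mathfrak U}\int(A|_V)\to\int A$ is an equivalence on the stalk at $0\in\R^d$. Define a presheaf of sets on manifolds by
\[
G(S)=\colim_{0\in U\subset\R^d}\hom_Q(U\times T[1]S,A),
\]
and let $G_V\subset G$ be the same presheaf for $A|_V$. We have $G_{V\cap V'}=G_V\cap G_{V'}$, so $\colim G_V$ is the union $G'$ of the $G_V$. The map on stalks is thus $|G'(\Delta^\bullet)|\to|G(\Delta^\bullet)|$.

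The inclusion $G'\subset G$ is locally surjective, so it becomes an isomorphism after sheafification. The functor $H\mapsto|H(\Delta^\bullet)|$ on presheaves preserves colimits and sends a manifold to its homotopy type \cite{Bu}. By \cite[A.3.1]{HA} it inverts covering sieves, so it factors through sheafification. This proves \ref{F1}.
\end{proof}

Let $\cY\in\St_n$. By Proposition \ref{pro:poincare}, Lemma \ref{lem:invariance} and \eqref{eq:BD}, we have natural equivalences
\begin{equation}\label{eq:simplex}
\Map\big([(U\times T[1]\Delta^k)/D],\cY\big)\simeq\cY(U).
\end{equation}
So a map $\varphi:[A/D]\to\cY$ induces a map $\Pi A\to\cY$, naturally in $A$ and $\cY$.

\begin{pro}\label{pro:Sullivan}
If $\varphi$ is a chart, then $\Pi A\to\cY$ is an equivalence. Hence, for $A\in\Alg_n$, we have $\Pi A\in\St_n$ and a natural equivalence
\begin{equation}\label{eq:universal}
\Map(\Pi A,\cW)\simeq\Map([A/D],\cW),\qquad\cW\in\St_n.
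\end{equation}
\end{pro}

\begin{proof}
Apply \eqref{eq:colimit} to the Lie $n$-algebroids $U\times T[1]\Delta^k$ and use \eqref{eq:simplex}. After realizing in $k$ and sheafifying in $U$, we obtain
\[
\colim_{Y\in\Pres(\cY)}\textstyle\int\cT Y\simeq\cY.
\]
Therefore $\cY$ is the colimit of the $\Pi\cT Y$ among $n$-truncated sheaves. All transition maps are equivalences by Lemmas \ref{lem:span} and \ref{lem:Pi}, and $\Pres(\cY)$ is weakly contractible. So $\Pi\cT Y\simeq\cY$ for every $Y$. A chart lifts to a Morita morphism $A\to\cT Y$, which proves the first assertion. The rest follows from Propositions \ref{pro:LieII} and \ref{pro:LieI}.
\end{proof}

\begin{pro}\label{pro:weak}
For a morphism $f:A\to B$ in $\Alg_n$, the three conditions of Theorem \ref{thm:main}(2) are equivalent.
\end{pro}

\begin{proof}
Let $\varphi:[A/D]\to\cX=\Pi A$ and $\psi:[B/D]\to\cY=\Pi B$ be the charts. If $\Pi f$ is an equivalence, then the pullback of $\psi$ along $f$ is the chart $\Pi f\circ\varphi$. So $f$ is a Morita morphism by Lemma \ref{lem:span}. A Morita morphism is \'etale, so it is a weak equivalence by Lemma \ref{lem:Pi}.

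Now let $f$ be a weak equivalence, so that $\cX(\pt)\simeq\cY(\pt)$. Lift $\psi$ to some $Y\in\Pres(\cY)$, and factor $KA\to Y\times_\cY\cX$ through some $X\in\Pres(\cX)$. We obtain a commutative square
\[
\xymatrix@R=1.3pc{A\ar[r]^f\ar[d]&B\ar[d]\\ \cT X\ar[r]&\cT Y}
\]
whose top and vertical maps are \'etale. So the bottom map is a quasi-isomorphism at all points in the image of $A$. These points meet every component of $\cX(\pt)$. Hence $\cX(\Theta)\to\cY(\Theta)$ is an equivalence on all fibres over $\cX(\pt)$, and thus an equivalence.

By \ref{G3}, a map of geometric stacks that is an equivalence on $\pt$-points and on $\Theta$-points is a submersion and an effective epimorphism. Its diagonal is then again a map of geometric stacks with the same property. So all iterated diagonals of $\Pi f$ are effective epimorphisms, and $\Pi f$ is an equivalence on stalks.
\end{proof}

\subsection{The localization}

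The last step is formal. It is a variant of the recognition principle in \cite[\S2]{Nu16}.

\begin{lemma}\label{lem:localization}
Let $F:\mathsf C\to\mathsf D$ be a functor of essentially small $\infty$-categories, and let $W$ be the class of maps it inverts. Suppose that for every $d\in\mathsf D$ there is a diagram $(c_i)$ in $\mathsf C$, indexed by a weakly contractible $\infty$-category, with a cocone of equivalences $Fc_i\to d$ such that
\[
\colim_i\Map(c,c_i)\simeq\Map(Fc,d)\qquad\text{for all }c\in\mathsf C.
\]
Then $\mathsf C[W^{-1}]\to\mathsf D$ is an equivalence.
\end{lemma}

\begin{proof}
The functor is essentially surjective, since the index categories are nonempty. Fix $c\in\mathsf C$, put $d=Fc$, and let $H=\Map(F(-),d)$. Let $G$ be a presheaf on $\mathsf C$ that inverts $W$. The transition maps of $(c_i)$ lie in $W$, so for every index $j$ we have
\[
\Map(H,G)\simeq\lim_iG(c_i)\simeq G(c_j).
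\]
The identity in $H(c)$ comes from a map $c\to c_j$, which lies in $W$. Hence evaluation at the identity gives $\Map(H,G)\simeq G(c)$. The presheaf $H$ itself inverts $W$. By the Yoneda lemma in $\mathsf C[W^{-1}]$, it is the presheaf represented by $c$ there. This is full faithfulness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Propositions \ref{pro:LieI} and \ref{pro:Sullivan}, and part (2) is Proposition \ref{pro:weak}. Together they show that $\cT$ sends Morita morphisms in $\Gpd^c_n$ to weak equivalences, and that the square in (3) commutes.

Apply Lemma \ref{lem:localization} to $\Pi:\Alg_n\to\St_n$, with the diagram $(\cT Y)_{Y\in\Pres(\cY)}$ for $\cY\in\St_n$. The hypothesis holds by Proposition \ref{pro:colimit}, \eqref{eq:colimit} and \eqref{eq:universal}. The maps inverted by $\Pi$ are the weak equivalences, by (2). So the right arrow is an equivalence.

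Next apply the lemma to $|-|$ on $\Gpd_n$ and on $\Gpd^c_n$, with the diagram $(Y)_{Y\in\Pres(\cY)}$. The hypothesis is Proposition \ref{pro:colimit}. So the bottom arrow and the diagonal are equivalences, and the remaining two arrows are equivalences by two-out-of-three.
\end{proof}

\begin{cor}\label{cor:classes}
Two integrable Lie $n$-algebroids $A$ and $B$ satisfy $\Pi A\simeq\Pi B$ if and only if there are Morita fibrations of Lie $n$-algebroids $A\leftarrow E\to B$. The classes of this equivalence relation are in bijection with the Morita equivalence classes of Lie $n$-groupoids.
\end{cor}

\begin{proof}
The first assertion follows from Lemmas \ref{lem:span} and \ref{lem:Pi}. The second then follows from Theorem \ref{thm:main}(3).
\end{proof}

\section{Examples}

\begin{example}[Lie groupoids]
Let $n=1$. The Morita fibrations are the projections $p^!A\to A$ from pullback algebroids along submersions $p$ with connected and simply connected fibres. So the relation in Corollary \ref{cor:classes} is Ginzburg's weak Morita equivalence \cite{Gi}. Classifying integrable Lie algebroids up to this relation is therefore the same problem as classifying all Lie groupoids up to Morita equivalence.
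\end{example}

\begin{example}[Lie groups]
Let $G$ be a Lie group, not necessarily connected. An $N$-connected atlas of $BG$ is a principal $G$-bundle $E\to M$ with $N$-connected total space. The corresponding presentation is the gauge groupoid, whose algebroid is the Atiyah algebroid $TE/G$. For $n=1$, the stacks $B\R$, $BU(1)$ and $B(\Z/2)$ thus correspond to the abelian Lie algebra $\R$, the Atiyah algebroid of the Hopf bundle $S^3\to S^2$, and the tangent bundle of $\R P^2$.

This example also shows that $N$ must be finite in Theorem \ref{thm:intro2}, since $\Z/2$ does not act freely on a contractible finite-dimensional manifold. Second countability is needed as well, since an uncountable discrete group is not the fundamental group of a manifold.
\end{example}

\begin{example}[\'Etale groupoids and orbifolds]
Let $X$ be an \'etale Lie groupoid and $Y$ a connected presentation of its stack, with $n=1$. The tangent complexes of $\cT Y$ have no homology in degree $1$, so the anchor is injective. Thus $\cT Y$ is a foliation, and $Y$ is its monodromy groupoid. In particular every orbifold, effective or not, is presented by the monodromy groupoid of a foliation whose leaves have $N$-connected universal covers.
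\end{example}

\begin{example}[Homotopy types]
The algebroid $T[1]M$ is the tangent of the pair groupoid of $M$, whose stack is a point. By the proof of Proposition \ref{pro:LieI}, $\Pi(T[1]M)$ is the constant stack on the homotopy $n$-type of $M$. So a discrete $n$-group with this homotopy type, although its own tangent vanishes, corresponds to $T[1]M$ under Theorem \ref{thm:intro}.

For any $\cW\in\St_n$, the equivalence \eqref{eq:universal} becomes
\[
\Map([T[1]M/D],\cW)\simeq\Map(\sh M,\cW(\pt)).
\]
If $\cW$ is the stack of a Lie $n$-group, it says that flat principal bundles on $M$ are classified by their higher monodromy.
\end{example}

\begin{example}[String Lie 2-group]
Let $G$ be compact, simple and simply connected. The underlying stack of the Lie $2$-group $\mathsf{String}(G)$ has the shape of the $3$-connected cover of $G$ \cite{SP}. So this Lie $2$-group is already $2$-connected, and no change of presentation is needed. By Theorem \ref{thm:main}(1), its classifying stack is $\tau_2\int$ of its own tangent Lie $2$-algebra $\mathfrak g[1]\oplus\R[2]$, in agreement with Henriques' model \cite{He}.
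\end{example}

\end{document}
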